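\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}

\begin{document}

\title[A short proof of the Pre-rigid Theorem]{A short proof of the Pre-rigid Theorem for equivalence relations induced by Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Polish group $G$, two sequences $x,y\in G^\omega$ are $E(G)$-equivalent when $x(n)y(n)^{-1}$ converges. Let $G,H$ be TSI Polish groups with $H$ locally compact. The Pre-rigid Theorem of Ding and Zheng extracts from a Borel reduction of $E(G)$ to $E(H)$ a continuous map $S$, from an open normal subgroup of $G$ to $H$, which detects the convergence of infinite products.

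We give a short self-contained proof of this theorem and of its converse part. Additive reductions are replaced by one application of the Baire category theorem to the cocycle of the reduction. A telescoping argument then shows that $S$ is automatically a homomorphism on the identity component of $G$. As an application, we recover the description of Borel reducibility among the relations induced by connected TSI Lie groups.
\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility compares the complexity of equivalence relations, and the complexity of an orbit equivalence relation often reflects the structure of the acting group. Ding and Zheng~\cite{DZ} attached to each Polish group $G$ one relation from which much of this structure can be recovered. It is defined on $G^\omega$ by
$$xE(G)y\iff\mbox{the sequence }xy^{-1}=(x(n)y(n)^{-1})_{n\in\omega}\mbox{ converges}.$$
Passing to partial products gives another presentation of it. Put
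$$Q(x,y)(n)=x(0)\cdots x(n)\,y(n)^{-1}\cdots y(0)^{-1},$$
and let $xE_*(G)y$ mean that the sequence $Q(x,y)$ converges.

The central result of~\cite{DZ} concerns TSI groups, that is, groups with a compatible two-sided invariant metric $d$. For a map $S$ and a sequence $x$, we write $S^\omega(x)$ for $(S(x(n)))_{n\in\omega}$.

\begin{theorem}[Pre-rigid Theorem, {\cite[Theorem 6.13]{DZ}}]\label{main}
Suppose that $G$ and $H$ are TSI Polish groups and that $H$ is locally compact.
\begin{enumerate}
\item[(1)] If $E(G)\le_BE(H)$, then some open normal subgroup $G_c$ of $G$ admits a continuous map $S:G_c\to H$ with $S(1)=1$ and the following property:
\begin{equation}\tag{$*$}
\begin{gathered}
\mbox{whenever }x,y\in G_c^\omega\mbox{ and }d(x(n),y(n))\to0,\\
xE_*(G_c)y\iff S^\omega(x)E_*(H)S^\omega(y).
\end{gathered}
\end{equation}
\item[(2)] If such a map exists with $G_c=G$, and $[0,1]$ embeds in $H$, then $E(G)\le_BE(H)$.
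\end{enumerate}
\end{theorem}

When $G$ is connected we must have $G_c=G$, and the two clauses combine into the equivalence stated as~\cite[Theorem 1.6]{DZ}.

The proof of (1) in~\cite{DZ} restricts $E_*(G)$ to a product of finite sets and freezes coordinates, by the method of Dougherty and Hjorth~\cite{DH}, until the reduction becomes additive in the sense of Farah~\cite{farah}. A second argument establishes an equicontinuity property of the resulting block maps. The frozen coordinates and the blocks must then be carried through the definition of $S$ and the verification of $(*)$. The later extensions by Ding and Zheng~\cite{DZtsi} and by Zheng~\cite{zheng} start from the same additive reduction.

The purpose of this article is to prove Theorem~\ref{main} without that construction. Right translations of $G^\omega$ preserve $E(G)$, so a reduction $\theta$ may be replaced by $f(x)=\theta(xz)\theta(z)^{-1}$. For a generic $z$, the cocycle identity shows in a few lines that $f(ab)$ is \emph{uniformly} close to $f(a)f(b)$ when $b$ is \emph{pointwise} close to $1$, for $a,b$ in a countable group of convergent sequences (Lemma~\ref{translate}). This lemma replaces both the additive reduction and the equicontinuity argument. We then read $S(g)$ off the limits of the sequences $f(1,\dots,1,g,g,\dots)$.

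The applications can be shortened as well. Write $G_0$ for the identity component of $G$.

\begin{theorem}\label{hom}
Every map $S$ as in Theorem~\ref{main}(1) restricts to a homomorphism from $G_0$ to $H_0$ whose kernel is non-archimedean.
\end{theorem}

That a Borel reduction yields such a homomorphism is known. It was shown for abelian Lie groups in~\cite{DZ}, for locally compact abelian groups in~\cite{DZlca}, and for TSI pro-Lie targets, which include the locally compact ones, in~\cite[Theorem 1.6]{DZtsi}. Our proof compares a sequence with its shift and needs no structure theory. From it we recover~\cite[Theorems 1.7 and 1.8]{DZ}, the former in the stronger form of~\cite[Theorem 1.8]{DZtsi}.

\begin{corollary}\label{lie}
\begin{enumerate}
\item[(1)] For separable TSI Lie groups $G,H$ with $E(G)\le_BE(H)$, there is a continuous locally injective homomorphism $G_0\to H_0$. For connected $G$ this condition is also sufficient.
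\item[(2)] For $c_0,e_0,c_1,e_1\in\N$, the relation $E(\R^{c_0}\times\T^{e_0})$ is Borel reducible to $E(\R^{c_1}\times\T^{e_1})$ exactly when $e_0\le e_1$ and $c_0+e_0\le c_1+e_1$.
\end{enumerate}
\end{corollary}

Several ideas below are borrowed. From~\cite{DZ} we keep the plan of obtaining $S$ by compactness from perturbations at late coordinates, the use of summable errors, and the interleaving in the proof of Theorem~\ref{main}(2). Lemma~\ref{translate} is a variant, for free actions, of Hjorth's orbit continuity lemma (see~\cite{hjorth} and~\cite[Lemma 2.5]{LP}). Its proof imitates the classical proof that Borel homomorphisms of Polish groups are continuous. Lemma~\ref{aharoni} is a case of Aharoni's theorem~\cite{aharoni}, proved in the manner of Assouad~\cite{assouad}. Testing a map on triples with trivial product is familiar from the theory of convergence-preserving functions, which goes back to Rado~\cite{rado}. The argument about the kernel is that of~\cite[\S2]{DZlca}.

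Section 2 collects notation and standard facts. In Section 3 we prove the converse part of Theorem~\ref{main}, then its direct part, and then Theorem~\ref{hom} and Corollary~\ref{lie}. Section 4 comments on the role of local compactness.

\section{Preliminaries}

A \emph{reduction} of an equivalence relation $E$ to another one $F$ is a map $\theta$ satisfying $xEy\iff\theta(x)F\theta(y)$, and $E\le_BF$ means that there is a Borel reduction. A Polish group is \emph{non-archimedean} when every identity neighborhood contains an open subgroup. All identity elements are written $1$.

Besides the Baire category theorem, the proof of Theorem~\ref{main} uses three textbook facts. A $G_\delta$ subset of a Polish space is Polish~\cite[Theorem 3.11]{kechris}. A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set~\cite[Theorem 8.38]{kechris}. On a Polish group, every compatible two-sided invariant metric is complete~\cite[Corollary 1.2.2]{BK}.

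From now on $G$ and $H$ are TSI Polish groups, each with a compatible two-sided invariant metric $d\le1$. Invariance gives $d(g^{-1},h^{-1})=d(g,h)$ and
\begin{equation}\label{inv}
d(gh,g'h')\le d(g,g')+d(h,h'),\qquad d(g'gh^{-1}h',g'h')=d(g,h).
\end{equation}
The same rules hold for the metric $d_u(x,y)=\sup_nd(x(n),y(n))$ on sequences.

The space $G^\omega$ always carries the product topology. Its subgroup $c(G)$ of convergent sequences always carries the topology of $d_u$. The limit of $x\in c(G)$ is denoted by $x(\infty)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(1)] Each of $E(G)$, $E_*(G)$ is Borel reducible to the other.
\item[(2)] We have $d(Q(x,y)(n-1),Q(x,y)(n))=d(x(n),y(n))$ for $n\ge1$. Hence
$$\sum_nd(x(n),y(n))<\infty\ \Longrightarrow\ xE_*(G)y\ \Longrightarrow\ d(x(n),y(n))\to0.$$
\item[(3)] The group $c(G)$ is Polish. A map into $c(G)$ is Borel as soon as it is Borel as a map into $G^\omega$.
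\end{enumerate}
\end{lemma}

\begin{proof}
(1) The homeomorphism $x\mapsto(x(0)\cdots x(n))_{n\in\omega}$ of $G^\omega$ carries $E_*(G)$ onto $E(G)$.

(2) Use~\eqref{inv} and the completeness of $d$.

(3) The group operations are continuous by invariance. The metric $d_u$ is complete, since uniform limits of convergent sequences converge. The eventually constant sequences with terms in a countable dense subset of $G$ are dense. Finally, each open subset of $c(G)$ is a countable union of closed balls, and these are relatively closed in the product topology.
\end{proof}

\section{Reductions between TSI Polish groups}

\subsection{Borel reducibility}

For the converse part we only have to encode the condition $d(x(n),y(n))\to0$ inside $H$. The next lemma serves this purpose.

\begin{lemma}\label{aharoni}
There are $1$-Lipschitz functions $\varphi_j:G\to[0,1]$, $j\in\omega$, such that, for all $g,h\in G$,
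$$\lim_j\varphi_j(g)=0,\qquad\sup_j|\varphi_j(g)-\varphi_j(h)|\ge d(g,h)/10.$$
\end{lemma}

\begin{proof}
Let $(q_i)$ be dense in $G$. For each $r\in\{2^{-k}:k\in\omega\}$, partition $G$ into the sets $A_{r,i}=B(q_i,2r)\setminus\bigcup_{l<i}B(q_l,2r)$. Let $(\varphi_j)$ enumerate the family
$$\varphi_{r,i}(g)=\max\{0,\,r-d(g,A_{r,i})\},$$
where $d(g,\emptyset)=\infty$. If $d(g,q_l)<r$, then $\varphi_{r,i}(g)=0$ for all $i>l$. Since also $\varphi_{r,i}\le r$, we get $\varphi_j(g)\to0$. Given $g\ne h$, take $r$ with $5r\le d(g,h)<10r$ and $i$ with $g\in A_{r,i}$. Then $\varphi_{r,i}(g)=r$ and $\varphi_{r,i}(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $e:[0,1]\to H$ be an embedding, let $(n_m,j_m)_{m\in\omega}$ list $\omega\times\omega$ without repetition, and put $R_m(x)=e(\varphi_{j_m}(x(n_m)))$. By Lemma~\ref{aharoni}, $d(x(n),y(n))\to0$ iff for each $\varepsilon>0$ only finitely many pairs $(n,j)$ satisfy $|\varphi_j(x(n))-\varphi_j(y(n))|>\varepsilon$. Since $e$ and $e^{-1}$ are uniformly continuous, this holds iff $d(R_m(x),R_m(y))\to0$.

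Define a continuous map $\theta:G^\omega\to H^\omega$ by
$$\theta(x)(2m)=S(x(0))\cdots S(x(m)),\qquad\theta(x)(2m+1)=\theta(x)(2m)\,R_m(x).$$
The even terms of $\theta(x)\theta(y)^{-1}$ form the sequence $Q(S^\omega(x),S^\omega(y))$. By~\eqref{inv}, the terms of index $2m$ and $2m+1$ are at distance $d(R_m(x),R_m(y))$. So $\theta(x)E(H)\theta(y)$ iff $S^\omega(x)E_*(H)S^\omega(y)$ and $d(x(n),y(n))\to0$. By $(*)$ and Lemma~\ref{basic}(2), this is equivalent to $xE_*(G)y$. Thus $E(G)\le_BE_*(G)\le_BE(H)$.
\end{proof}

\subsection{Borel irreducibility}

In this subsection, $\theta$ is a Borel reduction of $E(G)$ to $E(H)$. Fix a countable dense subgroup $\Gamma$ of $G$, and let $\Lambda\subseteq c(G)$ be the countable group of eventually constant sequences in $\Gamma$.

\begin{lemma}\label{translate}
There is a reduction $f$ of $E(G)$ to $E(H)$ with $f(1)=1$ such that:
\begin{enumerate}
\item[(a)] $f\upharpoonright C$ is continuous for some $G_\delta$ set $C\subseteq G^\omega$ containing $\Lambda$;
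\item[(b)] if $a,a_i,b_i\in\Lambda$, $a_i\to a$ uniformly, and $b_i\to1$ pointwise, then
$$d_u(f(a_ib_i),f(a)f(b_i))\to0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The cocycle $\alpha(\gamma,x)=\theta(\gamma x)\theta(x)^{-1}$ maps $c(G)\times G^\omega$ into $c(H)$, and it is Borel by Lemma~\ref{basic}(3). So there is a dense $G_\delta$ set $D\subseteq c(G)\times G^\omega$ to which both $\alpha$ and $(\gamma,x)\mapsto\theta(x)$ restrict continuously. Each map $(\gamma,x)\mapsto(\gamma a,bx)$ with $a,b\in\Lambda$ is a homeomorphism of $c(G)\times G^\omega$. By the Baire category theorem, we can fix a point $(\gamma,z)$ such that
$$(\gamma a,bz)\in D\quad\mbox{for all }a,b\in\Lambda.$$

Put $f(x)=\theta(xz)\theta(z)^{-1}$ and $C=\{x:(\gamma,xz)\in D\}$. Right translations preserve $E(G)$ and $E(H)$, so $f$ is a reduction. Clearly $f(1)=1$ and (a) holds. In the situation of (b), we have in $c(H)$
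\begin{align*}
f(a_ib_i)f(b_i)^{-1}&=\theta(a_ib_iz)\theta(b_iz)^{-1}=\alpha(\gamma,a_ib_iz)^{-1}\alpha(\gamma a_i,b_iz)\\
&\longrightarrow\alpha(\gamma,az)^{-1}\alpha(\gamma a,z)=f(a),
\end{align*}
because all the arguments of $\alpha$ lie in $D$. The invariance of $d_u$ gives (b).
\end{proof}

Fix such $f$ and $C$. Since $f(1)=1$, the map $f$ sends $c(G)$ into $c(H)$. For $g\in\Gamma$ and $n\in\omega$, put
$$[g]_n=(\underbrace{1,\dots,1}_{n},g,g,\dots),\qquad T_n(g)=f([g]_n),\qquad S_n(g)=T_n(g)(\infty).$$
We need two instances of (b). Taking $a_i=a$ and $b_i=[g]_i$, we get
\begin{equation}\label{mult}
\lim_nd_u(f(a[g]_n),f(a)T_n(g))=0\qquad(a\in\Lambda,\ g\in\Gamma).
\end{equation}
Next, suppose that $g_i,h_i\in\Gamma$, $d(g_i,h_i)\to0$, and $n_i\to\infty$. Taking $a=1$, $a_i=[g_ih_i^{-1}]_{n_i}$, and $b_i=[h_i]_{n_i}$, we get $d_u(T_{n_i}(g_i),T_{n_i}(h_i))\to0$. In other words, for each $\varepsilon>0$ there is a $\delta>0$ such that, for $g,h\in\Gamma$ and $n>1/\delta$,
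\begin{equation}\label{equi}
d(g,h)<\delta\ \Longrightarrow\ d(S_n(g),S_n(h))\le d_u(T_n(g),T_n(h))<\varepsilon.
\end{equation}

\begin{lemma}\label{limit}
Let $H$ be locally compact. Then there are an open normal subgroup $G_c$ of $G$, a dense subgroup $\Gamma_c\subseteq\Gamma$ of $G_c$, an infinite set $I\subseteq\omega$, and a continuous map $S:G_c\to H$ such that $S(g)=\lim_{n\in I}S_n(g)$ for all $g\in\Gamma_c$. In particular, $S(1)=1$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $K=\{h\in H:d(1,h)\le\varepsilon\}$ is compact, take $\delta$ as in~\eqref{equi}, and put $V=\{g\in G:d(1,g)<\delta\}$. The set $V$ is symmetric and invariant under conjugation. Hence $G_c=\bigcup_mV^m$ is an open normal subgroup, and $\Gamma_c=\bigcup_m(\Gamma\cap V)^m$ is dense in it.

Let $g$ be a product of $m$ elements of $\Gamma\cap V$. Starting from $S_n(1)=1$ and applying~\eqref{equi} to consecutive partial products, we see that $S_n(g)$ lies in the compact set $K^m$ for all $n>1/\delta$. As $\Gamma_c$ is countable, a diagonal argument gives an infinite $I$ along which $(S_n)$ converges at every point of $\Gamma_c$. The limit map is uniformly continuous by~\eqref{equi}, so it extends continuously to $G_c$.
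\end{proof}

It remains to check $(*)$. We will slow down the partial products of $x$ and $y$ by repeating each of them many times, and apply $f$ to the two resulting sequences.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Take $G_c,\Gamma_c,I,S$ from Lemma~\ref{limit}. Since $G_c$ is closed, $E_*(G_c)$ is the restriction of $E_*(G)$. Let $x,y\in G_c^\omega$ satisfy $d(x(p),y(p))\to0$. By the continuity of $S$, we can move the terms of $x$ and $y$ into $\Gamma_c$ so that $x,y,S^\omega(x),S^\omega(y)$ change by summable amounts. By Lemma~\ref{basic}(2), we may therefore assume that $x,y\in\Gamma_c^\omega$.

Let $\rho$ be a compatible complete metric on $C$. We choose $k_0<k_1<\cdots$ in $\omega$ and $n_0<n_1<\cdots$ in $I$ by recursion, writing $a_0=b_0=1\in\Lambda$ and
$$a_{p+1}=a_p[x(p)]_{n_p},\qquad b_{p+1}=b_p[y(p)]_{n_p},\qquad u_p=f(a_p)f(b_p)^{-1}\in c(H).$$
At stage $p$, the sequences $a_p,b_p,u_p$ are known. First take $k_p$ so large that
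\begin{enumerate}
\item[(i)] $d(u_p(k),u_p(\infty))<2^{-p}$ for $k\ge k_p$.
\end{enumerate}
Then take $n_p\in I$ so large that
\begin{enumerate}
\item[(ii)] $d(u_{p+1}(k),u_p(k))<2^{-p}$ for $k\le k_p$,
\item[(iii)] $\rho(a_{p+1},a_p)<2^{-p}$,
\item[(iv)] $d_u(f(a_{p+1}),f(a_p)T_{n_p}(x(p)))<2^{-p}$ and $d(S_{n_p}(x(p)),S(x(p)))<2^{-p}$,
\end{enumerate}
and that (iii) and (iv) also hold with $b,y$ in place of $a,x$. This is possible. Indeed, as $n_p\to\infty$ we have $a_{p+1}\to a_p$ and $b_{p+1}\to b_p$ inside $C$, which gives (iii) and, by the continuity of $f\upharpoonright C$, also (ii). Condition (iv) comes from~\eqref{mult} and Lemma~\ref{limit}.

By (iii), $(a_p)$ and $(b_p)$ converge to points $a,b\in C$. Hence $(u_p)$ converges pointwise to $u=f(a)f(b)^{-1}$. For $n_p\le k<n_{p+1}$ we have $a(k)=x(0)\cdots x(p)$ and $b(k)=y(0)\cdots y(p)$. Since $f$ is a reduction,
\begin{equation}\label{one}
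xE_*(G)y\iff aE(G)b\iff u\mbox{ converges}.
\end{equation}

Next, (iv), \eqref{inv}, \eqref{equi}, and the hypothesis $d(x(p),y(p))\to0$ give
$$\varepsilon_p:=d_u(u_{p+1},u_p)\le2^{1-p}+d_u(T_{n_p}(x(p)),T_{n_p}(y(p)))\to0.$$
Let $k_p\le k<k_{p+1}$. Summing (ii) over the stages after $p$, we find that $d(u(k),u_{p+1}(k))\le2^{-p}$. Together with (i), this yields
$$d(u(k),u_p(\infty))\le2^{-p}+\varepsilon_p+2^{-p}.$$
The bound tends to $0$, so
\begin{equation}\label{two}
u\mbox{ converges}\iff(u_p(\infty))_{p\in\omega}\mbox{ converges}.
\end{equation}

Finally, put $s(p)=f(a_p)(\infty)^{-1}f(a_{p+1})(\infty)$ and $t(p)=f(b_p)(\infty)^{-1}f(b_{p+1})(\infty)$. The partial products telescope, and $Q(s,t)(p)=u_{p+1}(\infty)$. By (iv), both $d(s(p),S(x(p)))$ and $d(t(p),S(y(p)))$ are less than $2^{1-p}$. So $sE_*(H)S^\omega(x)$ and $tE_*(H)S^\omega(y)$ by Lemma~\ref{basic}(2), and
\begin{equation}\label{three}
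(u_p(\infty))_{p\in\omega}\mbox{ converges}\iff sE_*(H)t\iff S^\omega(x)E_*(H)S^\omega(y).
\end{equation}
Now $(*)$ follows from~\eqref{one}, \eqref{two}, and~\eqref{three}.
\end{proof}

\subsection{Applications to Lie groups}

An open subgroup is closed, so $G_0\subseteq G_c$. By continuity, $S(G_0)\subseteq H_0$.

\begin{proof}[Proof of Theorem~\ref{hom}]
The space $M=\{(g,h,k)\in G_0^3:ghk=1\}$, with the maximum metric, is homeomorphic to $G_0^2$ and hence connected. So for every $\varepsilon>0$, any two of its points are joined by a finite chain with steps shorter than $\varepsilon$. Define $F:M\to H$ by $F(g,h,k)=S(g)S(h)S(k)$. We claim that $F(\tau)=1$ for each $\tau\in M$.

Going back and forth along finer and finer chains, we obtain a sequence $\tau_0=(1,1,1),\tau_1,\tau_2,\dots$ in $M$ with $d(\tau_i,\tau_{i+1})\to0$, in which both $\tau_0$ and $\tau$ occur infinitely often. Consider the concatenations
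$$x=\tau_1{}^\smallfrown\tau_2{}^\smallfrown\tau_3{}^\smallfrown\cdots,\qquad y=\tau_0{}^\smallfrown\tau_1{}^\smallfrown\tau_2{}^\smallfrown\cdots.$$
Then $d(x(n),y(n))\to0$, and every third term of $Q(x,y)$ equals $1$. So $Q(x,y)$ converges by Lemma~\ref{basic}(2), and $Q(S^\omega(x),S^\omega(y))$ converges by $(*)$. As $F(\tau_0)=1$, the term of index $3i-1$ of the latter sequence is
$$F(\tau_1)\cdots F(\tau_{i-1})\,F(\tau_i)\,F(\tau_{i-1})^{-1}\cdots F(\tau_1)^{-1},$$
a conjugate of $F(\tau_i)$. Thus the real sequence $d(F(\tau_i),1)$ converges. It takes both values $0$ and $d(F(\tau),1)$ infinitely often, which proves the claim. For $g,h\in G_0$, the equality $F(g,h,(gh)^{-1})=F(gh,1,(gh)^{-1})$ now gives $S(g)S(h)=S(gh)$.

Let $N$ be the kernel of $S\upharpoonright G_0$, and suppose that the $\varepsilon$-ball about $1$ contains no open subgroup of $N$. For each $j$, the $2^{-j}$-ball about $1$ in $N$ generates an open subgroup of $N$. So some finite sequence from this ball has a product at distance at least $\varepsilon$ from $1$. Concatenating these sequences gives $x\in N^\omega$ with $x(n)\to1$ whose partial products are not Cauchy. Since $S^\omega(x)=S^\omega(1)$, this contradicts $(*)$.
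\end{proof}

\begin{proof}[Proof of Corollary~\ref{lie}]
(1) A Lie group is locally compact, and it has an identity neighborhood containing no nontrivial subgroup. So Theorems~\ref{main} and~\ref{hom} give a continuous homomorphism $G_0\to H_0$ with discrete kernel, as required.

Conversely, let $G$ be connected and let $S:G\to H$ be a continuous locally injective homomorphism. We may assume that $G$ is nontrivial. Then $S$ embeds a short arc of $G$ into $H$, and by Theorem~\ref{main}(2) it is enough to verify $(*)$. Let $d(x(n),y(n))\to0$ and $w=Q(x,y)$, so that $Q(S^\omega(x),S^\omega(y))=S^\omega(w)$. If $w$ converges, so does $S^\omega(w)$.

Suppose that $S^\omega(w)$ converges and $w$ does not. Choose $r>0$ so small that the closed $2r$-ball about $1$ is compact and meets $\ker(S)$ only in $1$, and that for each $m$ some $n>m$ satisfies $d(w(m),w(n))\ge r$. With the least such $n$, put $g_m=w(m)^{-1}w(n)$. The steps of $w$ tend to $0$ by Lemma~\ref{basic}(2), so $d(g_m,1)\to r$. Also $S(g_m)\to1$. A cluster point of $(g_m)$ is then an element of $\ker(S)$ at distance $r$ from $1$, a contradiction.

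(2) We apply (1). A continuous locally injective homomorphism from $\R^{c_0}\times\T^{e_0}$ to $\R^{c_1}\times\T^{e_1}$ sends the compact group $\T^{e_0}$ into $\T^{e_1}$. Comparing dimensions gives both inequalities. If the inequalities hold, map the $e_0$ circle factors identically to distinct circle factors. Then map the $c_0$ line factors to distinct remaining factors, by the identity or by the covering $\R\to\T$.
\end{proof}

\section{Further remarks}

In the proofs of Theorems~\ref{main} and~\ref{hom}, the local compactness of $H$ was used only to extract a convergent subsequence in Lemma~\ref{limit}. Other hypotheses on $H$ are studied in~\cite{DZtsi}. The following example shows that some hypothesis is needed.

\begin{example}
Give $\Q$ the discrete topology, and let $H=c(\R)\cap\Q^\omega$, viewed diagonally as a closed subgroup of $c(\R)\times\Q^\omega$. This abelian Polish group is totally disconnected, because it maps continuously and injectively into $\Q^\omega$.

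For $x\in\R^\omega$, put $x'(k)=2^{-k}\lfloor2^kx(k)\rfloor$ and
$$\theta(x)(n)=(x'(0),\dots,x'(n),x'(n),\dots)\in H.$$
If $x-y$ converges, then $\theta(x)(n)-\theta(y)(n)$ tends to $x'-y'$ in $H$. If $\theta(x)-\theta(y)$ converges, then applying the continuous map $h\mapsto h(\infty)$ shows that $x'-y'$, and hence $x-y$, converges. Thus $E(\R)\le_BE(H)$.

However, $\R$ has no proper open subgroup, and every continuous map $S:\R\to H$ is constant. So $(*)$ fails for $x(n)=1/(n+1)$ and $y(n)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{aharoni} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{assouad} P. Assouad, \emph{Remarques sur un article de Israel Aharoni sur les prolongements lipschitziens dans $c_0$}, Israel J. Math. 31 (1978), 97--100.

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

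\bibitem{DZ} L. Ding and Y. Zheng, \emph{On equivalence relations induced by Polish groups}, arXiv:2204.04594.

\bibitem{DZlca} L. Ding and Y. Zheng, \emph{On equivalence relations induced by locally compact abelian Polish groups}, J. Symb. Log., published online 2023; arXiv:2209.12167.

\bibitem{DZtsi} L. Ding and Y. Zheng, \emph{On equivalence relations induced by Polish groups admitting compatible two-sided invariant metrics}, arXiv:2401.15556.

\bibitem{DH} R. Dougherty and G. Hjorth, \emph{Reducibility and nonreducibility between $\ell^p$ equivalence relations}, Trans. Amer. Math. Soc. 351 (1999), 1835--1844.

\bibitem{farah} I. Farah, \emph{Basis problem for turbulent actions II: $c_0$-equalities}, Proc. London Math. Soc. 82 (2001), 1--30.

\bibitem{hjorth} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

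\bibitem{LP} M. Lupini and A. Panagiotopoulos, \emph{Games orbits play and obstructions to Borel reducibility}, arXiv:1612.08284.

\bibitem{rado} R. Rado, \emph{A theorem on infinite series}, J. London Math. Soc. 35 (1960), 273--276.

\bibitem{zheng} Y. Zheng, \emph{On equivalence relations induced by locally compact TSI Polish groups admitting open identity component}, arXiv:2410.21851.

\end{thebibliography}

\end{document}
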